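\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mm}{\mu_{\min}}
\newcommand{\st}[1]{\par\vspace{0.3cm}\noindent{\bf #1}}

\begin{document}

\begin{center}
\Large\bf Seshadri constants of Calabi--Yau hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Seshadri constant at a very general point of a very general
hypersurface of dimension $n$ and degree $d\geq n+2$. Intersections of
hypertangent divisors bound it from above by the least of the numbers
$(d/a)^{1/(n+1-a)}$, $1\leq a\leq n$. We prove that this bound exceeds the
true value by at most $C(d-n)\exp(-\gamma\sqrt{n/(d-n)})$, where $C,\gamma>0$
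are absolute constants. For Calabi--Yau hypersurfaces this determines the
Seshadri constant up to an error smaller than any power of $1/n$.
\end{abstract}

{\small
\noindent CONTENTS
\vspace{0.2cm}

\noindent 0. Introduction

0.1. Seshadri constants

0.2. Known cases and a conjecture

0.3. The main result

0.4. Plan of the paper

0.5. Historical remarks

\noindent 1. The method of differentiation

1.1. A criterion for the lower bound

1.2. Multiplicities along curves

1.3. Proof of Proposition 1.1

\noindent 2. Complete intersections of large codimension

2.1. Regularity and specialization

2.2. Towers of double and triple covers

2.3. Kernel bundles on the towers

2.4. Degrees of subvarieties

\noindent 3. Hypertangent divisors

3.1. The upper bound

3.2. Curves of high multiplicity

3.3. The lower bound

3.4. The Calabi--Yau case

\noindent References
}

\section*{Introduction}

\subsection{Seshadri constants}

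All varieties are complex. For an irreducible curve $\Gamma$ in a projective
space, passing through a marked point $o$, put
$$
\rho(\Gamma)=\frac{\deg\Gamma}{\mult_o\Gamma}.
$$
The {\it Seshadri constant} $\varepsilon(X,o)$ of a projective variety
$X\ni o$, polarized by the hyperplane class $H$, is the infimum of
$\rho(\Gamma)$ over the curves $o\in\Gamma\subset X$. It is also the largest
$t$ such that $H-tE$ is nef on the blow up of $o$, where $E$ is the exceptional
divisor [L, Sec.~5.1].

Let $X\subset\PP^{n+1}$ be a hypersurface of degree $d$. For a very general
pair $(X,o)$ the Seshadri constant depends only on $n$ and $d$. We denote it by
$\varepsilon(n,d)$. The problem considered here is to find this number.

\subsection{Known cases and a conjecture}

The following facts are known.

\begin{itemize}
\item If $d\leq n$, then $X$ is covered by lines and $\varepsilon(n,d)=1$.

\item For Fano hypersurfaces of index one, $\varepsilon(n,n+1)=(n+1)/n$, by a
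theorem of Ito and Miura [IM].

\item In general $\lfloor d^{1/n}\rfloor\leq\varepsilon(n,d)\leq d^{1/n}$, by
Ito's toric degenerations [I].

\item For surfaces, $\varepsilon(2,d)=\sqrt d$ when $d\geq4$. The irrational
values were obtained by Rollenske [R] and Cao [Ca], after the solution of
Nagata's conjecture.
\end{itemize}

In arbitrary dimension the first degree not covered is the Calabi--Yau degree
$d=n+2$. For $d\geq n+1$ set
$$
\varepsilon_*(n,d)=\min_{1\leq a\leq n}\left(\frac da\right)^{1/(n+1-a)}.
$$

\st{Conjecture.} {\it For all $d\geq n+1$ one has
$\varepsilon(n,d)=\varepsilon_*(n,d)$.}
\vspace{0.3cm}

This agrees with the results above for $d=n+1$ and for $n=2$. In those cases
the minimum is attained at $a=n$ or at $a=1$, and the constant is computed by a
curve or by $X$ itself. For $d=n+2$ and large $n$ the minimum corresponds to a
subvariety of dimension about $\sqrt{2n}$.

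\subsection{The main result}

\noindent{\bf Theorem.} {\it There are absolute constants $C,\gamma>0$ such that
for all $n\geq2$ and $d\geq n+2$}
$$
0\leq\varepsilon_*(n,d)-\varepsilon(n,d)\leq
C\,(d-n)\exp\left(-\gamma\sqrt{\frac{n}{d-n}}\,\right).
$$

\st{Corollary.} {\it For some $\gamma'>0$, the Seshadri constant of a very
general Calabi--Yau hypersurface of dimension $n$ at a very general point is
$$
\min_{1\leq k\leq n}\left(\frac{n+2}{n+1-k}\right)^{1/k}
+O\bigl(e^{-\gamma'\sqrt n}\bigr).
$$
In particular, it equals $1+n^{-1}+\sqrt2\,n^{-3/2}+O(n^{-2})$.}
\vspace{0.3cm}

The error is also smaller than any power of $1/n$ for hypersurfaces of general
type with $d-n=o(n/\log^2n)$. We do not prove the exact equality of the
conjecture. When $d-n$ is comparable with $n$ or larger, the lower bound of the
theorem gives no information.

\subsection{Plan of the paper}

Write the equation of $X$ at $o$ as $q_1+\dots+q_d$, where $q_j$ is a form of
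degree $j$. A curve with small $\rho$ lies on many hypertangent divisors. It
therefore lies on the cone over a complete intersection $Z$, given by some of
the $q_j$. The dimension of $Z$ is much smaller than its codimension. We show
that on such a variety one can differentiate with respect to the coefficients of
the equations at an exponentially small cost in degree.

Section 1 derives a lower bound for $\rho$ from two regularity conditions on
$Z$. Section 2 verifies these conditions. The main step there is a
specialization of $Z$ to towers of double and triple covers, arranged along the
edges of an expander graph. Section 3 proves the theorem.

\subsection{Historical remarks}

Hypertangent divisors were introduced by Pukhlikov [P1] in the theory of
birational rigidity. Their use for bounding the ratio of multiplicity to degree,
as in Lemma 3.1 below, is set out in general form in [P2, Sec.~3]. Ottem [O]
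computed the nef cone of very general hypersurfaces in $\PP^1\times\PP^k$. This
is the analogue, for a trivial $\PP^1$-bundle, of the problem in Section 1.

Kernel bundles entered the study of very general hypersurfaces in the work of
Clemens, Ein and Voisin [Cl, E, V]. Differentiation in the parameters, combined
with a chain of multiplicity loci, is the technique of Ein, K\"uchle and
Lazarsfeld [EKL] and of Faltings' product theorem [Fa]. The degree estimates of
Sec.~2.4 follow the argument of Chen, Church and Zhao [CCZ], together with the
codimension technique of Riedl and Yang [RY]. We include proofs in the form that
we need. The principal new ingredient is part (i) of Proposition 2.1.

\section{The method of differentiation}

\subsection{A criterion for the lower bound}

Let $S_j$ be the space of forms of degree $j$ in $z_1,\dots,z_N$, and let $h$ be
the hyperplane class of $\PP=\PP^{N-1}$. The {\it kernel bundle} $M_j$ is
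defined by
$$
0\to M_j\to S_j\otimes\OO_\PP\to\OO_\PP(j)\to0.
$$
Multiplication $M_1\otimes S_{j-1}\to M_j$ is surjective, and
$M_1(1)=\Omega_\PP(2)$ is globally generated.

For a vector bundle ${\cal E}$ on a smooth projective curve, $\mm({\cal E})$
denotes the least slope of a quotient bundle. We use the following standard
facts [L, Sec.~6.2, 6.4]. A lower bound for $\mm$ passes to extensions and to
the target of a generically surjective map. Also
$\mm(\Sym^s{\cal E})=s\mm({\cal E})$.

Let ${\cal E}$ be a bundle on a closed subset $Z\subset\PP$ and let
$\eta\in{\mathbb Q}$. We say that ${\cal E}\langle\eta\rangle$ is {\it nef} if
$\xi+\eta h$ is nef on the bundle $\PP({\cal E})$ of rank one quotients, $\xi$
being the tautological class. Equivalently,
$\mm(\nu^*{\cal E})\geq-\eta\deg\nu^*h$ for every map $\nu$ from a smooth
projective curve to $Z$.

Fix integers $l_1,\dots,l_L\geq2$ with $k=N-1-L\geq1$, and set
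$U=S_{l_1}\oplus\dots\oplus S_{l_L}$. For $g=(g_1,\dots,g_L)\in U$ let
$Z_g\subset\PP$ be the set of common zeros of the $g_i$.

\st{Definition 1.1.} A smooth complete intersection $Z=Z_g$ of dimension $k$ is
{\it $(\eta,J)$-regular} if:

(R1) $M_j\langle\eta\rangle$ is nef on $Z$ for all $j\geq J$;

(R2) $\deg Y\geq16^{-c}\deg Z$ for every irreducible subvariety $Y\subset Z$ of
codimension $c\leq k-1$.
\vspace{0.3cm}

Let $W$ be the blow up of $\PP^N\supset{\mathbb A}^N$ at the origin, with
hyperplane class $H$ and exceptional divisor $E$. The projection
$\pi\colon W\to\PP$ is a $\PP^1$-bundle and $\pi^*h=H-E$. We write $h$ for this
class too. Let $x_0$ and $e$ be the equations of the hyperplane at infinity and
of $E$.

Fix integers $a\geq1$ and $d\geq a+k$, and set $U'=S_a\oplus\dots\oplus S_d$. An
element $F=(q_a,\dots,q_d)$ of $U'$ defines the section
\begin{equation}\label{binary}
\sum_{j=a}^dx_0^{d-j}e^{j-a}q_j
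\end{equation}
of the very ample class $dH-aE$, and all sections are of this form. Let
$V=V_{g,F}$ be its zero set on $\pi^{-1}(Z_g)$.

For general $(g,F)$ the variety $V$ is smooth and irreducible of dimension $k$.
The forms $q_a,\dots,q_d$ have no common zero on $Z=Z_g$, so $V\to Z$ is finite.
The divisor $E\cap V$ is isomorphic to $Z\cap\{q_a=0\}$. On it $H$ is trivial
and $-E=h$. Hence
\begin{equation}\label{volume}
(H-tE)^k\cdot V=(d-at^k)\deg Z.
\end{equation}

\st{Proposition 1.1.} {\it Let $(g,F)\in U\times U'$ be very general. Assume
that $Z_g$ is $(\eta,J)$-regular, where $0<\eta\leq1/(32k)$ and
$J\leq\min\{a,l_1,\dots,l_L\}$. Let $\Gamma\subset V$ be an irreducible curve
with $E\cdot\Gamma>0$, and assume that
$$
\rho=\frac{H\cdot\Gamma}{E\cdot\Gamma}\geq1+\frac1a.
$$
Then}
$$
\left(\frac da\right)^{1/k}-\rho\leq32\,k\,(d-a)(\rho-1)\,\eta.
$$

We will show that a divisor which is negative on $\Gamma$ has very high
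multiplicity along $\Gamma$. First we bound such multiplicities from above.

\subsection{Multiplicities along curves}

Let ${\cal Z}\subset\PP\times U$ be the universal family of the sets $Z_g$. It
is the total space of the bundle $M=\bigoplus M_{l_i}$ over $\PP$, and the group
$GL_N$ acts on it.

\st{Proposition 1.2.} {\it Let $Z=Z_g$ be $(\eta,J)$-regular, with
$0<\eta\leq1/(32k)$ and $J\leq\min l_i$. Let $\Phi$ be a section of $\OO(m)$ on
a neighbourhood of $Z\times\{g\}$ in ${\cal Z}$, not identically zero on
$Z\times\{g\}$. Suppose that $\Phi$, as a section on ${\cal Z}$, vanishes to
order at least $s$ at every point of an irreducible curve $B\subset Z$. Then
$s\leq32km$.}

\st{Proof.} We may assume that $s>0$, and so $k\geq2$. For $z\in Z$ write
$\ord_z\Phi$ for the order of $\Phi$ at the point $(z,g)\in{\cal Z}$. Consider
the bundle
$$
{\cal E}=({\mathfrak{gl}}_N\otimes\OO_Z)\oplus M|_Z
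$$
and the holomorphic map from its total space to ${\cal Z}$ given by
$$
(z,A,G)\mapsto\exp(A)\cdot(z,g+G).
$$
Pull $\Phi$ back, using the $GL_N$-linearization of $\OO(m)$, and expand it along
the zero section. The Taylor coefficients are sections
$$
\Phi_i\in H^0(Z,(\Sym^i{\cal E})^*\otimes\OO(m)).
$$
On each fibre of ${\cal E}$ our map is a submersion at the origin. Therefore the
set
$$
Z(i)=\{z\in Z\mid\ord_z\Phi>i\}
$$
is the set of common zeros of $\Phi_0,\dots,\Phi_i$. Pulling back does not
decrease orders of vanishing, so $\Phi_i$ vanishes at $z$ to order at least
$\ord_z\Phi-i$.

By (R1), ${\cal E}\langle\eta\rangle$ is nef. Hence there is a constant $c_0$,
independent of $i$, such that
\begin{equation}\label{gg}
\Sym^i{\cal E}\otimes\OO(\lceil\eta i\rceil+c_0)
\quad\mbox{is globally generated for all }i\geq0.
\end{equation}
Indeed, $ch-K_{\PP({\cal E})}$ is ample for all large $c$, and
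$i\xi+\lceil\eta i\rceil h$ is nef. By Kodaira vanishing, the bundles
$\Sym^i{\cal E}\otimes\OO(\lceil\eta i\rceil+c)$ have no higher cohomology for
these $c$. Castelnuovo--Mumford regularity now gives (\ref{gg}).

Put $u=\lfloor s/k\rfloor$. Since $(k-1)u<s$, there is a chain
$$
B\subset Y_{k-1}\subset\dots\subset Y_1\subset Y_0\neq Z,
$$
where $Y_p$ is an irreducible component of $Z(pu)$. These $k$ varieties have
dimensions between $1$ and $k-1$. So $Y_p=Y_{p+1}=Y$ for some $p$. Let
$c=\codim_ZY$.

Contract the sections $\Phi_i$, $i\leq pu$, with the sections of the bundles
(\ref{gg}). Multiply the results by all forms of the complementary degree, to
reach the degree
$$
m_1=m+\lceil\eta s\rceil+c_0.
$$
We obtain a linear system in $|m_1h|$ with base set $Z(pu)$. All its members
have multiplicity at least $u$ along $Y$, because $Y\subset Z((p+1)u)$. As $Y$
is a component of the base set, it is a component of the intersection of $c$
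general members. B\'ezout's theorem [Fu, Ch.~12] gives
$$
u^c\deg Y\leq m_1^c\deg Z.
$$
By (R2), $u\leq16m_1$. Apply this inequality to the powers $\Phi^\nu$, divide by
$\nu$ and let $\nu\to\infty$. The result is
$$
\frac sk\leq16(m+\eta s)\leq16m+\frac s{2k},
$$
that is, $s\leq32km$. Q.E.D.

\subsection{Proof of Proposition 1.1}

We may assume that $\rho<(d/a)^{1/k}$. Choose a rational number $t$ strictly
between these two numbers. For large and divisible $m$,
\begin{align*}
h^0(V,m(H-tE))&\geq h^0(V,mH)-\sum_{0\leq i<mt}h^0(E\cap V,ih)\\
&=(d-at^k)\deg Z\cdot\frac{m^k}{k!}+o(m^k)>0.
\end{align*}
Fix such an $m$ and a non-zero section.

Let ${\cal V}\subset W\times U\times U'$ be the universal family of the sets
$V_{g,F}$. As $(g,F)$ is very general, $h^0(m(H-tE))$ is constant on the fibres
near $V$. So our section extends to a section $\Psi$ of $\OO(m(H-tE))$ on a
neighbourhood of $V$ in ${\cal V}$.

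The variety ${\cal V}$ is smooth. It is the total space of the bundle
$\pi^*M\oplus M'$ over $W$, where
$$
M'=\ker\bigl(U'\otimes\OO_W\to\OO_W(dH-aE)\bigr).
$$
Let $\nu\colon\widetilde\Gamma\to\Gamma$ be the normalization. Note that
$h\cdot\Gamma=(\rho-1)E\cdot\Gamma>0$.

\st{Lemma 1.1.} {\it One has $\mm(\nu^*T_{\cal V})\geq-\eta\,h\cdot\Gamma$.}

\st{Proof.} Evaluating the components $q_j$ separately, we get an exact sequence
$$
0\to\bigoplus_{j=a}^d\pi^*M_j\to M'\to K\to0,
$$
where $K$ is the kernel of the surjection
$\bigoplus_{j=a}^d\OO(jh)\to\OO(dH-aE)$ given by (\ref{binary}). For
$a\leq j<d$, the map
$$
(e,-x_0)\colon\OO(jh-E)\to\OO(jh)\oplus\OO((j+1)h)
$$
takes values in $K$. These $d-a$ maps generate $K$ outside $E$. The curve
$\Gamma$ does not lie in $E$, and
$$
(jh-E)\cdot\Gamma=(j(\rho-1)-1)\,E\cdot\Gamma\geq0,
$$
because $\rho\geq1+1/a$. Thus $\mm(\nu^*K)\geq0$. Together with (R1) this gives
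$$
\mm(\nu^*(\pi^*M\oplus M'))\geq-\eta\,h\cdot\Gamma.
$$
The bundle on the left is the relative tangent bundle of ${\cal V}\to W$ along
$\Gamma$.

The group $GL_N$ acts on ${\cal V}$ and is transitive on
${\mathbb A}^N\setminus\{0\}\subset W$. This open set meets $\Gamma$, since
$\Gamma$ meets $E$ and is not contained in it. Hence the map
$$
({\mathfrak{gl}}_N\otimes\OO)\oplus\nu^*(\pi^*M\oplus M')\to\nu^*T_{\cal V}
$$
is generically surjective. Q.E.D. for the lemma.
\vspace{0.3cm}

Let $s$ be the order of $\Psi$, as a section on ${\cal V}$, at a general point
of $\Gamma$. Its leading Taylor term is a non-zero map
$$
\Sym^s\nu^*T_{\cal V}\to\nu^*\OO(m(H-tE)).
$$
By Lemma 1.1, $m(\rho-t)E\cdot\Gamma\geq-s\eta\,h\cdot\Gamma$. In other words,
\begin{equation}\label{lower}
m(t-\rho)\leq s\,\eta\,(\rho-1).
\end{equation}

Now keep $F$ fixed and let only $g$ vary. The resulting subfamily of ${\cal V}$
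is smooth near $V$ and finite over a neighbourhood of $Z\times\{g\}$ in
${\cal Z}$. Let $\Phi$ be the norm of $\Psi$ under this finite map. By
(\ref{binary}), the direct images of the divisors $\{x_0=0\}$ and $E$ are
$\{q_d=0\}$ and $\{q_a=0\}$. So $\Phi$ is a section of $\OO(m(d-ta))$. It is not
identically zero on $Z$, since $V$ is irreducible.

For $p\in\Gamma$ the order of $\Phi$ at $\pi(p)$ is at least $s$. Indeed, take a
general smooth curve germ in ${\cal Z}$ through this point. By the projection
formula, the order of $\Phi$ on it is at least the intersection number at $p$ of
its inverse image with $\{\Psi=0\}$, which is at least $s$.

Proposition 1.2, applied to the curve $B=\pi(\Gamma)$, gives
$$
s\leq32km(d-ta)\leq32km(d-a).
$$
Substitute this into (\ref{lower}) and let $t\to(d/a)^{1/k}$. Q.E.D. for
Proposition~1.1.

\section{Complete intersections of large codimension}

\subsection{Regularity and specialization}

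We keep the notation of Sec.~1.1. Thus $Z_g\subset\PP^{k+L}$ is given by $L$
equations of arbitrary degrees $l_i\geq2$.

\st{Proposition 2.1.} {\it There is an absolute constant $C_0\geq1$ such that
the following holds for a very general $g\in U$.

{\rm (i)} If $r\geq1$ is an integer and $L\geq C_0kr$, then
$M_j\langle2^{-r}\rangle$ is nef on $Z_g$ for all $j\geq C_0kr+1$.

{\rm (ii)} The variety $Z_g$ satisfies {\rm (R2)}.}
\vspace{0.3cm}

We will use the properness of Chow varieties several times, in the following
way. Fix a numerical class of 1-cycles on $\PP(M_j)$. The tuples $g$ for which
an effective cycle of this class lies over $Z_g$ form a closed subset of $U$.
There are countably many classes. So a class that occurs for a very general $g$
occurs for every $g$. It is therefore enough to prove (i) for a single tuple
$g$, whose zero scheme may be reducible and non-reduced.

\subsection{Towers of double and triple covers}

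\noindent{\bf Lemma 2.1.} {\it There is an integer $\Lambda$ such that for every
$k\geq1$ there is a graph with at most $\Lambda k$ edges and the following
property: after removing any set of at most $k$ vertices, some connected
component has more than $k$ vertices.}

\st{Proof.} We use the existence of cubic expanders [B]. There is
$\beta\in(0,1]$ such that for every even $v\geq4$ some cubic graph on $v$
vertices has this property: each set $A$ of at most $v/2$ vertices has at least
$\beta|A|$ neighbours outside $A$.

Take the least even $v\geq2(k/\beta+k)$ and remove at most $k$ vertices. Suppose
that all components of the remaining graph have at most $k$ vertices. Then some
union $A$ of components satisfies $k/\beta<|A|\leq k/\beta+k$. It has more than
$k$ outside neighbours, all of which were removed. This is a contradiction.
Q.E.D.
\vspace{0.3cm}

Fix such a graph and put $C_0=4\Lambda+8$. Divide the coordinates on
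$\PP^{k+L}$ into $k+1$ {\it base} variables and $L$ {\it auxiliary} ones, one
for each equation. To each vertex $v$ assign a linear form $x_v$ in the base
variables, in such a way that any $k+1$ of these forms are independent.

To each ordered pair $(v,w)$ of adjacent vertices assign its own $r$ auxiliary
variables $y_1,\dots,y_r$, and put $y_0=x_w$. This uses at most
$2r\Lambda k\leq L$ variables. Let $l$ be the degree of the equation
corresponding to $y_s$. Write $l=2\alpha_2+3\alpha_3$ with non-negative integers
$\alpha_2,\alpha_3$, and take the equation
$$
(y_s^2-x_vy_{s-1})^{\alpha_2}\,(y_s^3-x_v^2y_{s-1})^{\alpha_3}=0.
$$
For each unused auxiliary variable $y$ take the equation $y^l=0$ of the required
degree. This defines a tuple $g\in U$.

The set $Z_g$ is a finite union of zero sets of ideals $I$ of the following
form. The ideal $I$ is generated by the unused auxiliary variables and by one
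binomial
\begin{equation}\label{tower}
y_s^{b_s}-x_v^{b_s-1}y_{s-1},\qquad b_s\in\{2,3\},
\end{equation}
for each ordered pair $(v,w)$ and each $s=1,\dots,r$.

Fix such an ideal $I$ and a non-constant map from a smooth projective curve $B$
to its zero set. Let $\delta$ be the degree of $h$ on $B$. Until the end of
Sec.~2.3 all bundles and forms are pulled back to $B$.

\st{Lemma 2.2.} {\it There are forms $m_0,\dots,m_p$ of degree $4r$, none of
them identically zero on $B$, such that:

{\rm (i)} each rational function $m_{i+1}/m_i$ on $B$ has degree at most
$2^{-r}\delta$;

{\rm (ii)} the ideal $I+(m_0,\dots,m_p)$ contains all forms of degree at least
$C_0kr$.}

\st{Proof.} By (\ref{tower}), the zero set of $I$ is finite over the space
$\PP^k$ of the base variables. So fewer than $k$ of the forms $x_v$ vanish
identically on $B$. By Lemma 2.1, there is a walk in the graph that avoids the
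corresponding vertices and visits at least $k+1$ distinct vertices.

Let $(v,w)$ be a step of the walk. On $B$ consider the functions
$\chi_s=y_s/x_v$. They satisfy $\chi_s^{b_s}=\chi_{s-1}$ and $\chi_0=x_w/x_v$.
Put $\chi=\chi_r$ and $b=b_1\cdots b_r\geq2^r$. Then $\chi^b=x_w/x_v$, so
$\deg\chi\leq2^{-r}\delta$.

Every integer $i$ with $0\leq i\leq2rb$ has a mixed radix expansion
$$
i=i_0b+\sum_{s=1}^ri_s\,b_{s+1}\cdots b_r,\qquad
0\leq i_0\leq2r,\quad0\leq i_s<b_s\ \ (s\geq1).
$$
Here $i_0+\dots+i_r\leq4r$. So
$$
x_v^{4r-i_0-\dots-i_r}\,x_w^{i_0}\,y_1^{i_1}\cdots y_r^{i_r}
$$
is a form of degree $4r$, and it equals $x_v^{4r}\chi^i$ on $B$. As $i$
increases, these forms lead from $x_v^{4r}$ to $x_v^{2r}x_w^{2r}$, with
consecutive ratios $\chi$. The forms belonging to the pair $(w,v)$, taken in the
reverse order, lead on to $x_w^{4r}$. Joining these sequences along the walk, we
get a sequence satisfying (i).

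The sequence contains $x_v^{4r}$ for $k+1$ independent forms $x_v$. Take these
forms as the base variables. Modulo their $4r$-th powers and the ideal $I$, every
polynomial is a combination of monomials of degree at most $4r-1$ in each base
variable, of degree at most $2$ in each used auxiliary variable, and free of the
unused ones. Such a monomial has degree at most
$$
(k+1)(4r-1)+4r\Lambda k<C_0kr.
$$
This proves (ii). Q.E.D.

\subsection{Kernel bundles on the towers}

Let us prove part (i) of Proposition 2.1. Let $j\geq C_0kr+1$, and suppose that
$\mm(M_j)<-2^{-r}\delta$ on $B$. Then there is a surjection
$\varphi\colon M_j\to Q$ onto a non-zero semistable bundle of slope less than
$-2^{-r}\delta$. Every map to $Q$ from a line bundle of degree at least
$-2^{-r}\delta$ is zero.

Let $T$ be a vector space with basis $t_0,\dots,t_p$, mapped to $S_{4r}$ by
$t_i\mapsto m_i$. By Lemma 2.2 (ii) the forms $m_i$ have no common zero on $B$.
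So we have an exact sequence
$$
0\to M_T\to T\otimes\OO_B\to\OO_B(4r)\to0.
$$
The rational sections $t_{i+1}-(m_{i+1}/m_i)t_i$ generate $M_T$ at the generic
point. Each of them spans a line subbundle of degree
$-\deg(m_{i+1}/m_i)\geq-2^{-r}\delta$. Hence $\varphi$ vanishes on the image of
the multiplication map
\begin{equation}\label{killed}
M_T\otimes S_{j-4r}\to M_j.
\end{equation}
It also vanishes on the trivial subbundle $I_j\otimes\OO_B\subset M_j$.

By Lemma 2.2 (ii), $S_{j-1}=I_{j-1}+T\cdot S_{j-1-4r}$. Since
$M_1\otimes S_{j-1}\to M_j$ is surjective, so is the composite map
$$
M_1\otimes T\otimes S_{j-1-4r}\to M_j\to Q.
$$
The subbundle $M_1\otimes M_T\otimes S_{j-1-4r}$ is mapped into the image of
(\ref{killed}), and therefore to zero in $Q$. Thus $Q$ is a quotient of
$$
M_1(4r)\otimes S_{j-1-4r}.
$$
This bundle is globally generated, whereas $Q$ has negative degree. The
contradiction proves (i).

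\subsection{Degrees of subvarieties}

In this subsection the degrees $l_i=1$ are allowed too. Put
$\Pi=l_1\cdots l_L$. For $m\geq1$ let $U_m$ be the space of tuples of forms of
degrees $l_1,\dots,l_L$ on $\PP^{m+L}$ that vanish at a fixed point $o$.

Let $A_m(D)\subset U_m$ be the closed set of tuples whose zero set contains a
curve of degree at most $D$ through $o$. Let $\lambda_m(l_1,\dots,l_L)$ be the
least $D$ such that $A_m(D)=U_m$.

\st{Lemma 2.3.} {\it One has $\lambda_m(l_1,\dots,l_L)\geq2^{1-m}\Pi$.}

\st{Proof.} We argue by induction on $m+\sum l_i$. For $m=1$ a general tuple
defines an irreducible curve of degree $\Pi$. The case $\Pi=1$ is trivial. So
let $m\geq2$ and $l_1\geq2$, and put $\lambda=\lambda_m(l_1,\dots,l_L)$.

Choose general forms $f',f'',g_2,\dots,g_L$ vanishing at $o$, of degrees
$l_1-1,1,l_2,\dots,l_L$. Choose also a form $f$ of degree $l_1$ with
$f(o)\neq0$. Consider the family
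$$
f'f''=tf,\qquad g_2=\dots=g_L=0.
$$
Every point of every fibre lies on a curve of degree at most $\lambda$ in that
fibre. Take a curve in the total space through $(o,0)$, not contained in
$\{t=0\}$. After a base change to a smooth pointed curve $(R,0)$, it becomes a
section contained in an irreducible surface $\Sigma\subset\PP^{m+L}\times R$.
This surface lies in the pulled back family, and its fibres over $R$ are
1-cycles of degree at most $\lambda$.

Near $(o,0)$ the product $f'f''$ on $\Sigma$ equals $t$ times a unit. By Krull's
theorem, each of $f'$ and $f''$ vanishes on a component of the fibre $\Sigma_0$
passing through $o$. If these two components are different, then
$$
\lambda\geq\lambda_m(l_1-1,l_2,\dots,l_L)+\lambda_m(1,l_2,\dots,l_L)
\geq2^{1-m}\Pi.
$$
If they coincide, we restrict to the hyperplane $\{f''=0\}$ and get
$$
\lambda\geq\lambda_{m-1}(l_1-1,l_2,\dots,l_L)
\geq2^{2-m}\,\frac{l_1-1}{l_1}\,\Pi\geq2^{1-m}\Pi.
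$$
Q.E.D.

\st{Lemma 2.4.} {\it If $A_m(D)\neq\emptyset$ and $A_{m+1}(D)\neq U_{m+1}$, then
$\codim A_m(D)>\codim A_{m+1}(D)$.}

\st{Proof.} Restriction to a hyperplane $\{x=0\}$ through $o$ is a linear
surjection $U_{m+1}\to U_m$. The inverse image of $A_m(D)$ is contained in
$A_{m+1}(D)$. If the lemma fails, some component $A$ of this inverse image is a
component of $A_{m+1}(D)$.

Then $A$ is invariant under the connected group of linear transformations fixing
$o$. It is also invariant under the addition of tuples divisible by $x$. Hence it
is invariant under the addition of tuples divisible by any linear form vanishing
at $o$. Such tuples span $U_{m+1}$. So $A=U_{m+1}$, a contradiction. Q.E.D.
\vspace{0.3cm}

Let us prove part (ii) of Proposition 2.1. Take $D<4^{-k}\Pi$. By Lemma 2.3,
$A_m(D)\neq U_m$ for $m\leq2k$. By Lemma 2.4, the set $A_k(D)$ is empty or has
codimension at least $k+1$. Since $\dim Z_g=k$, a general $Z_g$ contains no
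curve of degree at most $D$. Cutting by hyperplanes, we see that every
subvariety $Y\subset Z_g$ of positive dimension has degree at least
$4^{-k}\deg Z_g$. This gives (R2) in codimension $c\geq k/2$.

If $c<k/2$, the class of $Y$ is a positive integral multiple of $h^c$ by the
Lefschetz theorem. So $\deg Y\geq\deg Z_g$. Q.E.D. for Proposition 2.1.

\section{Hypertangent divisors}

\subsection{The upper bound}

Let $(X,o)$ be very general, with affine equation $q_1+\dots+q_d=0$ at $o$. The
{\it hypertangent divisors} are cut out on $X$ by the partial sums
$$
f_j=q_1+\dots+q_j.
$$
Let $1\leq a\leq n$. The intersection of the first $a-1$ of them is given by
$$
q_1=\dots=q_{a-1}=0,\qquad q_a+\dots+q_d=0.
$$
Its strict transform $V$ has dimension $k=n+1-a$. The computation
(\ref{volume}) gives
$$
(H-tE)^k\cdot V=(a-1)!\,(d-at^k).
$$
For $t=\varepsilon(n,d)$ the class $H-tE$ is nef, so this number is
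non-negative. Therefore $\varepsilon(n,d)\leq\varepsilon_*(n,d)$.

\subsection{Curves of high multiplicity}

\noindent{\bf Lemma 3.1.} {\it Let $q_1,\dots,q_d$ be arbitrary forms with
$\deg q_i=i$, some of which may be zero. Let $\Gamma\ni o$ be an irreducible
curve on which their sum vanishes. If $j<d$ and $\rho(\Gamma)<1+1/j$, then
$q_1,\dots,q_j$ vanish on $\Gamma$.}

\st{Proof.} Let $i\leq j$. On $\Gamma$ we have $f_i=-(q_{i+1}+\dots+q_d)$. If
$f_i$ does not vanish on $\Gamma$, then B\'ezout's theorem gives
$i\deg\Gamma\geq(i+1)\mult_o\Gamma$. This contradicts the assumption. So
$f_1,\dots,f_j$ vanish on $\Gamma$, and so do their differences. Q.E.D.
\vspace{0.3cm}

Put
$$
\kappa=d-n-1\geq1,\qquad\theta=\sqrt{\kappa/n},\qquad
\varepsilon_*=\varepsilon_*(n,d).
$$
We always have $1\leq\varepsilon(n,d)\leq\varepsilon_*\leq d/n$. So for
$\theta>1/100$ the theorem holds as soon as $C$ is large enough in terms of
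$\gamma$. From now on $\theta\leq1/100$. In particular $\theta n\geq100$.

In the definition of $\varepsilon_*$ take $n+1-a=k_0=\lceil\theta n\rceil$. We
get
\begin{equation}\label{size}
\log\varepsilon_*\leq\frac{\kappa+k_0}{k_0(n+1-k_0)}
\leq\frac{1+\theta}{n(1-\theta)}.
\end{equation}
In particular, $\varepsilon_*<1+2/n$.

Our next step removes the forms of small degree. Put $l=\lceil n/2\rceil$ and
$N=n+2-l$. Let $X'\subset\PP^N$ be the hypersurface
$$
q_l(z)+\dots+q_d(z)=0,
$$
where the $q_j$ are very general forms in $z_1,\dots,z_N$. Its marked point is
the origin.

\st{Lemma 3.2.} {\it If a very general $(X,o)$ contains a curve with
$\rho=\rho_0<\varepsilon_*$, then $X'$ contains a curve with $\rho\leq\rho_0$.}

\st{Proof.} Having multiplicity at least a given number at $o$ is a closed
condition on 1-cycles. As in Sec.~2.1, {\it every} hypersurface of degree $d$
through $o$ therefore contains an effective 1-cycle of the same degree as the
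given curve and of at least the same multiplicity. One of its components has
$\rho\leq\rho_0$.

Apply this to the hypersurface
$$
w_1+w_2^2+\dots+w_{l-1}^{l-1}+q_l(z)+\dots+q_d(z)=0
$$
in the $n+1$ variables $w_i,z_i$. We have $\rho_0<1+2/n<1+1/(l-1)$. By Lemma
3.1, all the $w_i$ vanish on the curve obtained. So it lies on $X'$. Q.E.D.

\subsection{The lower bound}

Let $\Gamma\subset X'$ be an irreducible curve through the origin with
$\rho=\rho(\Gamma)<\varepsilon_*$. By Lemma 3.2, it is enough to estimate
$\varepsilon_*-\rho$ from above.

First, $\rho\geq1+1/n$. Otherwise, by Lemma 3.1, the $N-1$ general forms
$q_l,\dots,q_n$ vanish on $\Gamma$. Their common zeros are finitely many lines
through the origin. None of these lines lies on $X'$, because $q_{n+1}$ does not
vanish on them.

Let $a$ be the least positive integer such that $\rho\geq1+1/a$. Then $a\leq n$.
Put $k=n+1-a\geq1$. We have
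$$
\frac1{a+1}\leq\log\left(1+\frac1a\right)<\log\varepsilon_*,
$$
so (\ref{size}) gives $a+1>n(1-2\theta)$. Hence
\begin{equation}\label{k}
k\leq2\theta n+2\leq3\theta n.
\end{equation}

By the minimality of $a$ and Lemma 3.1, the forms $q_l,\dots,q_{a-1}$ vanish on
$\Gamma$. So the strict transform of $\Gamma$ lies on the variety $V_{g,F}$ of
Sec.~1.1, where
$$
g=(q_l,\dots,q_{a-1}),\qquad F=(q_a,\dots,q_d).
$$
There are only finitely many possible values of $a$. We may therefore assume
that $X'$ was chosen so that $(g,F)$ is very general for each of them.

The complete intersection $Z_g$ has dimension $N-1-(a-l)=k$. By (\ref{k}), it is
given by $L=a-l\geq n/4$ equations. Their degrees are at least $l\geq n/4+1$.
Also $d-a=\kappa+k\geq k+1$. Put
$$
r=\left\lfloor\frac1{12C_0\theta}\right\rfloor,\qquad\eta=2^{-r}.
$$
By (\ref{k}), $C_0kr\leq n/4$. We claim that
\begin{equation}\label{final}
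\varepsilon_*-\rho\leq32\,k\,(\kappa+k)\cdot\frac2n\cdot\eta.
\end{equation}

If $\eta>1/(32k)$, this is clear, because $\varepsilon_*-\rho<2/n$. Let
$\eta\leq1/(32k)$. Then $r\geq1$, and $Z_g$ is $(\eta,l)$-regular by Proposition
2.1. All the assumptions of Proposition 1.1 are satisfied. That proposition
gives (\ref{final}), since $\varepsilon_*\leq(d/a)^{1/k}$ and $\rho-1<2/n$.

By (\ref{k}) and the equality $\kappa=\theta^2n$, we have
$k(\kappa+k)\leq12\kappa n$. So
$$
\varepsilon_*-\rho\leq768\,\kappa\,2^{-r}\leq
1536\,\kappa\exp\left(-\frac{\log2}{12C_0}\sqrt{\frac n\kappa}\,\right).
$$
The right-hand side increases with $\kappa$, and $\kappa<d-n$. Q.E.D. for the
theorem.

\subsection{The Calabi--Yau case}

The first statement of the corollary is the theorem for $d=n+2$. To get the
second, write
$$
\log\varepsilon_*=\min_{1\leq k\leq n}\psi(k),\qquad
\psi(k)=-\frac1k\log\left(1-\frac{k+1}d\right).
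$$
The inequality $-\log(1-u)\geq u+u^2/2$ gives
$$
\psi(k)\geq\frac1d+\frac1{kd}+\frac k{2d^2}\geq\frac1d+\frac{\sqrt2}{d^{3/2}}.
$$
For $k=\lfloor\sqrt{2d}\rfloor$ both inequalities are equalities up to
$O(d^{-2})$. Exponentiating, we obtain
$$
\varepsilon(n,n+2)=1+\frac1n+\frac{\sqrt2}{n^{3/2}}+O\left(\frac1{n^2}\right).
$$
Q.E.D. for the corollary.

{\small
\section*{References}
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.25cm}

[B] Bollob\'as B., The isoperimetric number of random regular graphs, European
J. Combin. {\bf 9} (1988), 241--244.

[Ca] Cao X., Strict Nagata inequalities on very general complete intersection
surfaces, preprint, arXiv:2612.00688.

[CCZ] Chen N., Church B. and Zhao J., Curves on complete intersections and
measures of irrationality, arXiv:2406.12101.

[Cl] Clemens H., Curves on generic hypersurfaces, Ann. Sci. \'Ecole Norm. Sup.
{\bf 19} (1986), 629--636.

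[E] Ein L., Subvarieties of generic complete intersections, Invent. Math.
{\bf 94} (1988), 163--169.

[EKL] Ein L., K\"uchle O. and Lazarsfeld R., Local positivity of ample line
bundles, J. Differential Geom. {\bf 42} (1995), 193--219.

[Fa] Faltings G., Diophantine approximation on abelian varieties, Ann. of Math.
{\bf 133} (1991), 549--576.

[Fu] Fulton W., Intersection Theory, Springer-Verlag, 1984.

[I] Ito A., Seshadri constants via toric degenerations, J. Reine Angew. Math.
{\bf 695} (2014), 151--174.

[IM] Ito A. and Miura M., Seshadri constants and degrees of defining
polynomials, Math. Ann. {\bf 358} (2014), 465--476.

[L] Lazarsfeld R., Positivity in Algebraic Geometry I, II, Springer-Verlag,
2004.

[O] Ottem J.C., Birational geometry of hypersurfaces in products of projective
spaces, Math. Z. {\bf 280} (2015), 135--148.

[P1] Pukhlikov A.V., Birational automorphisms of Fano hypersurfaces, Invent.
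Math. {\bf 134} (1998), 401--426.

[P2] Pukhlikov A.V., Birationally rigid iterated Fano double covers, Izvestiya:
Mathematics {\bf 67} (2003), 555--596.

[R] Rollenske S., Transforming local positivity: from minimal valuations to
irrational Seshadri constants, preprint, arXiv:2611.18289.

[RY] Riedl E. and Yang D., Applications of a Grassmannian technique to
hyperbolicity, Chow equivalency, and Seshadri constants, J. Algebraic Geom.
{\bf 31} (2022), 1--12.

[V] Voisin C., On a conjecture of Clemens on rational curves on hypersurfaces,
J. Differential Geom. {\bf 44} (1996), 200--213.

}

\end{document}
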